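# Greed Is as Good as It Gets – Inapproximability of Stochastic Machine Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to a constant factor, the approximability of scheduling independent, nonpreemptive stochastic jobs on unrelated machines to minimize the expected total weighted completion time. Known performance guarantees are linear in an upper bound $\Delta$ on the squared coefficient of variation of the processing times, and it has been open whether this dependence can be removed. We show that it cannot even be made sublinear. The optimal expected cost is NP-hard to approximate within $\Omega(\Delta)$, and within $n^{1-\varepsilon}$ for $n$ jobs. This holds for unit weights, restricted assignment, and identically distributed processing times in $\{0,1\}$. For three identical machines, we rule out constant factors for the expected total waiting time, and for the expected total completion time when job multiplicities are given in binary.

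*The best laid schemes o' mice an' men / Gang aft agley* (Robert Burns, *To a Mouse*)

## 1. Introduction.

In stochastic scheduling, the processing time of a job is a random variable. The scheduler knows its distribution, but learns its value only by running the job to completion. A solution is a *policy*, which decides what to start next from what it has observed so far. The benchmark is the best such policy.

This paper addresses the expected total weighted completion time of $n$ jobs on $m$ machines. Since the work of Möhring, Schulz and Uetz [18], most guarantees for this objective have depended on an upper bound $\Delta$ on the squared coefficient of variation of the processing times. A central question is whether this reflects the problem or only the available techniques.

**Unrelated machines.** Skutella, Sviridenko and Uetz [21] obtained a guarantee of $(3+\Delta)/2+\varepsilon$ by rounding a time-indexed linear program. Gupta, Moseley, Uetz and Xie [10] showed that a greedy online algorithm achieves $4+2\Delta$. They also obtained $O(\Delta)$ with release dates, and Jäger [15] improved the constants. The conclusions of [10] ask for guarantees independent of $\Delta$, and for lower bounds on the performance of efficiently computable policies.

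**Identical machines.** Here the linear dependence on $\Delta$ can be avoided. Von Aspern, Schulz and Vairo [4] recently proved a guarantee of $O(\sqrt\Delta)$. For unit weights, Im, Moseley and Pruhs [14] achieve $O(\log^2 n+m\log n)$. More is known for Bernoulli jobs, which take either time zero or one job-specific value [2, 9]. For these, Hwang [13] gives a quasi-polynomial approximation scheme and a polynomial-time $m$-approximation.

**Lower bounds.** Known bounds that grow with $\Delta$ or $n$ concern restricted classes of policies: fixed assignments [21], index policies [7], and fixed lists [13]. For general policies, Moseley, Pruhs, Uetz and Zhou [19] proved that computing the exact optimum is #P-hard; see also [13]. To our knowledge, the only previous hardness of approximation is the APX-hardness inherited from the deterministic weighted problem on unrelated machines [11]. With unit weights, the deterministic problem is solvable in polynomial time [12].

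**Results.** Theorem 1 settles both questions of [10] for unrelated machines. There is an absolute constant $c>0$ such that approximating the optimal expected cost within $c\Delta$ is NP-hard, for every fixed $\Delta\ge 1/c$. The same holds for the factor $m^{1/\varepsilon}n^{1-\varepsilon}$, for every fixed $\varepsilon\in(0,1)$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time policy achieves either guarantee. The hard instances have unit weights and a single processing time distribution, so jobs differ only in which machines they may use.

The greedy algorithm of [10] has guarantee $\min\{4+2\Delta,\,2n+2\}$ (Lemma 13). Its dependence on $\Delta$ is therefore optimal up to a constant factor, even among offline, adaptive, randomized polynomial-time policies. Its exponent of $n$ is optimal as well. In particular, the guarantees of [4] and [14] do not extend to restricted assignment.

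Theorem 2 concerns three identical machines and unit weights. It excludes every constant factor for the expected total waiting time. It does the same for the expected total completion time in the high-multiplicity encoding. It does not settle the completion time objective on identical machines when jobs are listed one by one.

The proof of Theorem 1 first studies how many jobs a policy fails to start before their machines are blocked. An exact formula for the expectation of this number lets us encode the feedback arc set problem, with a small constant gap. We then add just enough spare machines to absorb the leftover jobs of a good policy. This turns the small gap into a factor $\Omega(\Delta)$.

Several ingredients have precedents. The game of Section 3 is the offline version of matching with stochastic rewards [17]. The way we extract a feedback arc set from a vertex order is due to Berger and Shor [5]. Section 6 uses the known relation between monotone circuits and AND/OR ordering constraints [6, 8]. Balancing many size scales against their probabilities, and bounding start times by all but the $m-1$ longest jobs, both appear in [13].

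## 2. Notation & Preliminaries.

Job $j$ has a weight $w_j$ and a random processing time $P_{ij}$ on each machine $i$ on which it is *eligible*. Processing times of different jobs are independent, and $\mathrm{Var}[P_{ij}]\le\Delta\,\mathbb E[P_{ij}]^2$. All jobs are available at time $0$. Unless stated otherwise, the input lists every job separately, with finitely supported rational distributions. Write $S_j$ and $C_j$ for the start and completion time of job $j$.

### 2.1. Policies & Performance Guarantees.

A policy starts jobs one at a time, without preemption and without knowledge of future outcomes. It may randomize and may leave machines idle. As in [2, 13, 19], a job of length zero completes at once, and the policy may react at the same point in time.

Let $\mathsf{OPT}$ be the optimal value of $\mathbb E[\sum_jw_jC_j]$. A policy has *performance guarantee* $\alpha$ if its expected cost is at most $\alpha\,\mathsf{OPT}$ on every instance. It is *polynomial-time* if its total computation is polynomial in the input size for every realization. To *approximate* $\mathsf{OPT}$ within $\alpha$ means to compute a number in $[\mathsf{OPT},\alpha\,\mathsf{OPT}]$.

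### 2.2. Two Hard Problems.

For a digraph $G$, let $\mathrm{fas}(G)$ be the least number of arcs that meet every directed cycle. Equivalently, it is the least number of backward arcs in an order of the vertices.

**Lemma 1** ([3, 16, 20]). *There are constants $d\in\mathbb N$ and rational $\gamma\in(0,1)$ for which the following is NP-hard. Given are a digraph $G$ on $N$ vertices and an integer $0\le\kappa\le N$. The digraph has no loops or parallel arcs, and every vertex is incident with at most $d$ arcs. Distinguish the* yes-case $\mathrm{fas}(G)\le\kappa$ *from the* no-case $\mathrm{fas}(G)\ge\kappa+\gamma N$.

*Proof.* The corresponding gap problem for vertex cover in graphs of bounded degree is NP-hard [3, 20]. Following Karp [16], replace each vertex $v$ by an arc $(v',v'')$, and each edge $uv$ by the arcs $(u'',v')$ and $(v'',u')$. In a feedback arc set, any arc $(u'',v')$ can be exchanged for $(v',v'')$. A set of arcs $(v',v'')$ meets all cycles exactly when the corresponding vertices form a vertex cover. ∎

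A *monotone circuit* consists of variables and of AND and OR gates, each with two distinct predecessors. Its output is a gate that feeds no other gate. Let $s$ be the total number of variables and gates. Let $\mu\in\{1,\dots,s\}$ be the least number of true variables in a satisfying assignment.

**Lemma 2** ([1, 6]). *For every fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate $\mu$ within $2^{\log^{1-\varepsilon}s}$.*

## 3. The Leftover Game.

A *uniform instance* has unit weights and a parameter $p\in(0,1)$. On any of its eligible machines, a job is *long*, with length $1$, with probability $p$. Otherwise it has length $0$. The squared coefficient of variation is $1/p-1$.

The *leftover game* models the time interval $[0,1)$. Initially all machines are *open*. In each step, a *strategy* starts a remaining job on an open machine on which the job is eligible. If the job is long, that machine closes for the rest of the game. The strategy may stop at any time.

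Let $U$ be the number of jobs that are never started, and let $U^*$ be the minimum of $\mathbb E[U]$. A strategy is *exhaustive* if it stops only when no step is possible. Further steps never increase $U$, so some deterministic exhaustive strategy is optimal.

**Lemma 3.** *Under every policy, the expected number of jobs with $S_j\ge1$ is at least $U^*$. In particular, $\mathsf{OPT}\ge U^*$.*

*Proof.* A long job started in $[0,1)$ occupies its machine for the rest of that interval. Hence the starts of a policy in $[0,1)$ form a strategy. ∎

Now partition the jobs into *groups*, such that the jobs of a group have the same eligible machines. At any stage of the game, let $r_f$ be the number of remaining jobs of group $f$, and let $o_f$ be its number of open eligible machines. Let $B_r$ be binomial with parameters $r$ and $p$, and define

$$\ell(r,o):=\frac1p\,\mathbb E[(B_r-o)^+],\qquad \Psi:=\sum_f\ell(r_f,o_f).$$

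Denote the initial value of $\Psi$ by $\Psi_0$. When a job is started on machine $i$, we say that this step *charges* the amount

$$\mathbb P[B_{r_f}\ge o_f]$$

to every group $f$ that is eligible on $i$, except the job's own group. Here $r_f$ and $o_f$ are taken just before the step.

**Lemma 4.** *Every exhaustive strategy satisfies $\mathbb E[U]=\Psi_0+\mathbb E[\text{total charge}]$.*

*Proof.* We have $\ell(0,o)=0$ and $\ell(r,0)=r$. At the end of the game every group has $r_f=0$ or $o_f=0$, so that $\Psi=U$.

Consider one step. Conditioning on one trial gives, for $r,o\ge1$,

$$\ell(r,o)=(1-p)\,\ell(r-1,o)+p\,\ell(r-1,o-1).$$

So the term of the job's own group does not change in expectation. Every other group $f$ eligible on the chosen machine loses an open machine with probability $p$. Its term increases in expectation by

$$p\bigl(\ell(r_f,o_f-1)-\ell(r_f,o_f)\bigr)=\mathbb P[B_{r_f}\ge o_f].$$

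No other term changes. Summing over the at most $n$ steps proves the claim. ∎

## 4. Reduction & Analysis for the Leftover Game.

Let $G$ be a digraph as in Lemma 1. Let $L\ge\max\{2,d\}$ be an integer constant, to be fixed below. For any positive multiple $b$ of $L$, put

$$a:=L^4b,\qquad p:=\frac1{L^{13}b},\qquad q:=pa=L^{-9},\qquad \sigma:=\frac{a(pb)^2}{2}=\frac{aq^2}{2L^8}.$$

**The instance $I(G)$.** This is a uniform instance with parameter $p$.

1. Each vertex $v$ has two machines $v^+$ and $v^-$, and a group of $a$ jobs eligible on these two machines.
2. Each arc $(u,v)$ has a group of $b$ jobs eligible on $u^+$ and $v^-$.

There are at most $2aN$ jobs, so the expected number of long jobs is at most $2qN\le N$. At most $d+1$ groups, with at most $2a$ jobs in total, are eligible on any machine. Different groups have different pairs of machines.

Put $h(r):=\mathbb P[B_r\ge2]$. This function is nondecreasing, and every charge to a group $f$ is at least $h(r_f)$. For $r\le a$,

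$$(1-q)\binom r2p^2\le h(r)\le\binom r2p^2. \tag{1}$$

Intuitively, starting an arc group before both of its vertex groups is expensive. A vertex group that goes first must charge either its remaining outgoing arcs or its remaining incoming arcs, at about $\sigma$ per arc. The next lemma shows that neither interleaving nor adaptivity avoids this cost.

**Lemma 5.** *In $I(G)$ we have $U^*\ge\Psi_0+\sigma\,(\mathrm{fas}(G)-4dN/L)$.*

*Proof.* Fix an exhaustive strategy and one run of it. Let $Z$ be the set of vertices that have a closed machine at the end. For $v\notin Z$, all jobs of $v$ are started. Let $\tau_v$ be the step that reduces their remaining number to $a/L$, and order the vertices of $G-Z$ by $\tau_v$.

Let $ax_v^+$ and $ax_v^-$ be the numbers of jobs of $v$ started on $v^+$ and $v^-$ up to and including step $\tau_v$. Then $x_v^++x_v^-=1-1/L$.

Take an arc $e$ of $G-Z$, and let $u$ be its earlier endpoint. Put $x:=x_u^+$ if $e$ leaves $u$, and $x:=x_u^-$ if $e$ enters $u$. Consider the charges made by jobs of $e$ to vertex groups, together with the charges made by vertex jobs to $e$. We claim that they total at least $(1-1/L)^3\sigma x$.

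*Case 1: at least $b/L$ jobs of $e$ are started before step $\tau_u$.* At each of these steps, both endpoints of $e$ have more than $a/L$ jobs left. Whichever machine is used, the step charges a vertex group at least $h(a/L)$. By (1), this is at least $q^2/(4L^2)$. The total is at least

$$\frac bL\cdot\frac{q^2}{4L^2}=\frac L2\,\sigma\ge\sigma.$$

*Case 2: fewer than $b/L$ jobs of $e$ are started before step $\tau_u$.* Then $r_e\ge(1-1/L)b+1$ up to step $\tau_u$. Up to that step, $ax$ jobs of $u$ are started on the machine that $u$ shares with $e$. By (1), each of them charges $e$ at least

$$(1-q)(1-1/L)^2\,\frac{(pb)^2}2\ge(1-1/L)^3\,\frac\sigma a.$$

This proves the claim. No charge is counted for two different arcs.

Let $d_u^+$ and $d_u^-$ be the numbers of arcs of $G-Z$ from $u$ to later vertices, and from later vertices to $u$. The total charge is at least

$$(1-1/L)^3\sigma\sum_{u\notin Z}(x_u^+d_u^++x_u^-d_u^-)\ \ge\ (1-1/L)^4\sigma\sum_{u\notin Z}\min\{d_u^+,d_u^-\}.$$

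Choose the smaller of these two arc sets at every $u$. The union meets every cycle of $G-Z$, because a cycle uses an arc of each kind at its earliest vertex. Hence the last sum is at least $\mathrm{fas}(G-Z)\ge\mathrm{fas}(G)-d|Z|$.

Finally, $|Z|$ is at most the number of long jobs, so $\mathbb E|Z|\le2qN\le 2N/L$. Since $\mathrm{fas}(G)\le dN/2$, the expected total charge is at least

$$\sigma\bigl((1-4/L)\,\mathrm{fas}(G)-2dN/L\bigr)\ge\sigma\,(\mathrm{fas}(G)-4dN/L).$$

Lemma 4 completes the proof. ∎

**Lemma 6.** *In $I(G)$ we have $U^*\le\Psi_0+\sigma\,(\mathrm{fas}(G)+O(N/L))$, where the implied constant depends only on $d$.*

*Proof.* Take an order of the vertices with $\mathrm{fas}(G)$ backward arcs. Define a *plan*, that is, a list of all jobs with a machine for each, by going through the vertices in this order. For vertex $v$, first list its $a$ jobs, on machine $v^-$. Then list the jobs of all incident arcs that are not yet listed, each on the machine of $v$ on which it is eligible.

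Suppose the plan is executed and no job is long. The jobs of $v$ charge only the backward arcs that enter $v$, each by $a\,h(b)\le\sigma$ in total. The jobs of an arc charge only other arc groups, by at most $db\,h(b)\le d\sigma/L^4$ in total. So the total charge of the plan is at most

$$\sigma\,(\mathrm{fas}(G)+d^2N/L^4). \tag{2}$$

Call a group $f$ *urgent* if $r_f>0$ and $o_f=1$. Consider the following exhaustive strategy.

1. If some group is urgent, start one of its jobs on its open machine.
2. Otherwise, start the first remaining job of the plan whose group has two open machines, on its planned machine.

Fix a machine $i$. We bound the charges made by steps on $i$. Let $M_i$ consist of $i$ and the machines that share a group with $i$. Draw the outcomes of all jobs in advance, and let $X$ be the number of long jobs that are eligible on some machine of $M_i$. At most $2a(d+2)$ jobs are eligible there, so $\mathbb P[X=1]=O(q)$ and $\mathbb P[X\ge2]=O(q^2)$.

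- If $X=0$, every group eligible on $i$ keeps both machines open. The jobs of these groups are started in their planned relative order and on their planned machines. The charges on $i$ are exactly those of the plan.
- If $X=1$, at most one machine of $M_i$ closes. While $i$ is open, at most one group eligible on $i$ has $o_f=1$. As long as this group has jobs left, it is urgent, and no other group is started on $i$. Thus every nonzero charge on $i$ goes to a group with $o_f=2$, and is at most $h(a)\le q^2$. The charges on $i$ total at most $2adq^2$.
- If $X\ge2$, every charge is at most $\mathbb P[B_a\ge1]\le q$. The charges on $i$ total at most $2adq$.

The expected charge on $i$ therefore exceeds its planned charge by at most

$$O(q)\cdot2adq^2+O(q^2)\cdot2adq=O(aq^3)=O(\sigma/L).$$

Sum over the $2N$ machines, add (2), and apply Lemma 4. ∎

From now on, fix $L$ so large that the error terms $4dN/L$ and $O(N/L)$ in Lemmas 5 and 6 are at most $\gamma N/4$. Note that $p\sigma=L^{-35}/2$ depends on neither $G$ nor $b$. Define

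$$\beta:=\frac{p\sigma\gamma}8,\qquad\theta:=p\Psi_0+p\sigma\,(\kappa+\gamma N/2).$$

Then $\beta\in(0,1)$ is an absolute constant. The number $\theta=O(N)$ can be computed in time polynomial in $N$ and $b$. The two lemmas give the following.

**Corollary 1.** *In the yes-case, $pU^*\le\theta-2\beta N$. In the no-case, $pU^*\ge\theta+2\beta N$.*

## 5. Spare Machines & the Lower Bound for Unrelated Machines.

Put

$$R:=\lceil8/\beta^2\rceil\cdot\lceil\log_2(1/p)\rceil,\qquad Q:=\lceil R\theta\rceil.$$

The uniform instance $\widehat I(G)$ consists of $R$ disjoint copies of $I(G)$ and of $Q$ *spare* machines, on which every job is eligible. It has $m=O(RN)$ machines and $n\le RN/p$ jobs. In this section, $U^*$ continues to refer to one copy of $I(G)$.

**Lemma 7.** *In the no-case, under every policy for $\widehat I(G)$, the expected number of jobs with $S_j\ge1$ is at least $\beta n$.*

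*Proof.* By Lemma 3, it suffices to show $\mathbb E[U]\ge\beta n$ for every strategy on $\widehat I(G)$.

The steps on the machines of one copy form a randomized strategy for $I(G)$. Indeed, the outcomes of all other steps can be simulated by independent coins, and jobs sent to spare machines count as never started. So in expectation at least $U^*$ jobs of each copy are not started on that copy's machines.

Let $V$ be the number of steps on spare machines. Each of them closes a spare machine with probability $p$, so $p\,\mathbb E[V]\le Q$. By Corollary 1 and $\beta R\ge1$,

$$p\,\mathbb E[U]\ge RpU^*-Q\ge2\beta RN-1\ge\beta RN\ge\beta pn.\qquad∎$$

**Lemma 8.** *In the yes-case, $\widehat I(G)$ satisfies $\mathsf{OPT}\le2pn$.*

*Proof.* At time $0$, play an optimal strategy in each copy, using only that copy's machines. Still at time $0$, begin list scheduling all leftover jobs on the spare machines.

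Let $Y_k$ be the number of long jobs among the leftover jobs of copy $k$. The variables $Y_k$ are independent. The outcomes of leftover jobs have not been observed in the game, so

$$\mathbb E[Y_k]=pU^*\le\theta-2\beta N.$$

Moreover, $Y_k$ is at most the number of all long jobs of its copy, which is binomial with mean at most $N$.

All start times are integers, and all $Q$ spare machines are busy as long as a job waits. Hence every job starts by time $\lfloor\sum_kY_k/Q\rfloor$. Lemma 14 in the appendix gives $\mathbb E[S_j]\le e^{-\beta^2R/8}\le p$. The expected processing time of a job is $p$, so $\mathbb E[C_j]\le2p$. ∎

The first main theorem follows.

**Theorem 1.** *There is a constant $c>0$ such that, on uniform instances, it is NP-hard to approximate $\mathsf{OPT}$*

*(a) within $c\Delta$, for every fixed bound $\Delta\ge1/c$ on the squared coefficient of variation;*

*(b) within $m^{1/\varepsilon}n^{1-\varepsilon}$, for every fixed $\varepsilon\in(0,1)$.*

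*Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time policy has either of these performance guarantees.*

*Proof.* Consider any factor $\alpha\le\beta/(4p)$. By Lemmas 7 and 8, we have $\alpha\,\mathsf{OPT}\le\beta n/2$ in the yes-case and $\mathsf{OPT}\ge\beta n$ in the no-case. An $\alpha$-approximation of $\mathsf{OPT}$ thus decides the problem of Lemma 1.

Given a polynomial-time policy with guarantee $\alpha$, simulate it and record the fraction of jobs with $S_j\ge1$. This fraction lies in $[0,1]$. Its mean is at most $\beta/2$ in the yes-case and at least $\beta$ in the no-case. A constant number of simulations distinguishes the cases with probability at least $2/3$.

The construction takes time polynomial in $N$ and $b$. It remains to choose $b$.

For (a), put $c:=\beta/8$, and let $b$ be the largest multiple of $L$ with $L^{13}b\le\Delta$. It is positive because $\Delta\ge1/c\ge L^{14}$. Then $\Delta/2\le1/p\le\Delta$. So the squared coefficient of variation is below $\Delta$, and $c\Delta\le\beta/(4p)$.

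For (b), put $b:=LN^r$ with $r:=\lceil4/\varepsilon^2\rceil$. Then $R=O(\log N)$, $m=O(N^2)$ and $n=O(N^{r+2})$. Hence $m^{1/\varepsilon}n^{1-\varepsilon}=o(N^r)$, whereas $\beta/(4p)=\Omega(N^r)$. ∎

**Remark 1.** Lengths of exactly zero are not essential. Suppose short jobs have length $p/n$. This decreases the coefficient of variation, and the starts in $[0,1)$ still form a strategy, so Lemma 7 is unchanged. In Lemma 8, delay the $k$th start by $(k-1)p/n$. All earlier outcomes are then known in time, and $\mathsf{OPT}\le3pn$.

## 6. Three Identical Machines.

On identical machines there are no eligibility constraints to carry a reduction, so this section encodes the hard problem in the distributions. Waiting will be caused mainly by the rare event that three jobs are equally long. The cost of this event is proportional to the number of jobs that remain when the third of them starts.

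### 6.1. Ordering Constraints.

Fix a monotone circuit with output gate $\omega$, and let $s$ and $\mu$ be as in Section 2.2. Each variable or gate $v$ gives two *nodes* $v$ and $v'$. A *constraint* $(x;y,z)$ has a *head* $x$ and two *tails* $y,z$. An order of the nodes *violates* it if the head precedes both tails. For each $v$ and each $x\in\{v,v'\}$, introduce the following constraints.

1. If $v=y\vee z$, the constraint $(x;y,z)$, of cost $s$.
2. If $v=y\wedge z$, the constraints $(x;y,y')$ and $(x;z,z')$, each of cost $s$.
3. If $v$ is a variable, the *variable constraint* $(x;\omega,\omega')$, of cost $1$.

The *cost* of an order is the total cost of the constraints it violates. Let $\Gamma\ge2$ be the total cost of all constraints.

**Lemma 9.** *(i) Every order has cost at least $\mu$.*

*(ii) Some order violates only variable constraints, and at most $2\mu$ of them.*

*(iii) For every node $y$ there is an order $\prec_y$ in which, for each constraint with tail $y$, the other tail precedes the head.*

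*Proof.* (i) Since $s\ge\mu$, we may assume that only variable constraints are violated. Consider the prefix of the order that ends with the first of $\omega,\omega'$. Set a variable to true if one of its nodes lies in this prefix. Each true variable contributes a violated constraint. By induction over the circuit, every gate with a node in the prefix is true. So $\omega$ is true, and there are at least $\mu$ true variables.

(ii) Take an optimal assignment. List the true variables and gates in topological order, followed by the false ones in topological order. Keep $v$ and $v'$ adjacent. Only variable constraints of true variables can be violated.

(iii) If $y\in\{\omega,\omega'\}$, put these two nodes first. Otherwise use a topological order with $v$ and $v'$ adjacent. ∎

### 6.2. A Search Problem.

Choose a prime $g$ with $10\Gamma^2\le g\le20\Gamma^2$, so that $g>32$. Let $k$ be a positive multiple of $32$. A *type* is a pair $(x,\xi)$ of a node $x$ and an element $\xi\in\mathbb F_g^2$. There are $k$ jobs of each type. The $g^2k$ jobs with node $x$ form *class* $x$, and $n=2sg^2k$.

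For $\xi=(\xi_1,\xi_2)$, let $\mathrm{line}(\xi):=\{(u,\xi_1u+\xi_2):u\in\mathbb F_g\}$. A *triangle* of the constraint $(x;y,z)$ consists of a head type $(x,\xi)$ and two tail types $(y,\eta)$ and $(z,\zeta)$, where $\eta$ and $\zeta$ are distinct points of $\mathrm{line}(\xi)$. For a given constraint, the two tail types determine the head type. In contrast, the head type and one tail type leave $g-1$ possibilities for the other tail type.

Number the triangles of all constraints by $t=1,\dots,K$. Let $J_t$ be the set of the $3k$ jobs of triangle $t$, and let $c_t$ be the cost of its constraint. Each constraint has at most $g^4$ triangles, so $\sum_tc_t\le\Gamma g^4$.

A *search rule* examines all jobs one at a time and learns for each whether it is *marked*. It chooses the next job deterministically from the answers so far. For a set $H$ of three jobs, let $W(H)$ be the number of jobs examined after the last job of $H$, when exactly the jobs of $H$ are marked. The *value* of the rule is

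$$\Phi:=\sum_{t=1}^Kc_t\sum_{H\subseteq J_t,\ |H|=3}W(H).$$

To define the *induced order* of a rule, run it with no job marked. Sort the nodes by the step at which half of their class has been examined.

**Lemma 10.** *If the induced order of a search rule has cost $\nu$, then $\Phi\ge2^{-15}\nu g^5k^4$.*

*Proof.* Fix a constraint $(x;y,z)$ violated by the induced order. In the run without marks, let $X$ be the first half of class $x$. Let $Y$ and $Z$ be the jobs of classes $y$ and $z$ that remain when $X$ has been examined. Each contains at least half of its class. Let $Y_\xi$ and $Z_\xi$ be the jobs of $Y$ and $Z$ whose points lie on $\mathrm{line}(\xi)$.

For uniformly random $\xi$, the values $\xi_1u+\xi_2$ with $u\in\mathbb F_g$ are uniform and pairwise independent. So $|Y_\xi|/(gk)$ is an average of $g$ pairwise independent variables in $[0,1]$. Its mean is at least $1/2$ and its variance is at most $1/(4g)$. By Chebyshev's inequality, it is below $1/4$ with probability at most $4/g\le1/8$. The same holds for $Z_\xi$. Consequently, at least $g^2k/4$ jobs $j_1\in X$ have a type $(x,\xi)$ with

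$$|Y_\xi|\ge gk/4\qquad\text{and}\qquad|Z_\xi|\ge gk/4.$$

Fix such a job $j_1$ and mark only this job. The run is unchanged up to $j_1$, so all of $Y_\xi\cup Z_\xi$ remains at that step. Continue until $gk/8$ jobs of one of the two sets have been examined. By symmetry, suppose this set is $Y_\xi$, and let $j_2$ be any of these $gk/8$ jobs.

When $j_2$ is examined, at least $gk/8$ jobs of $Z_\xi$ remain. At least $gk/8-k\ge gk/16$ of them have a point different from that of $j_2$. Now mark $j_1$ and $j_2$, which leaves the run unchanged up to $j_2$. Let $j_3$ be any of the first $gk/32$ of those remaining jobs to be examined in this run.

The set $H=\{j_1,j_2,j_3\}$ lies in a triangle of the constraint. Marking $j_3$ as well leaves the run unchanged up to $j_3$, so $W(H)\ge gk/32$. Different choices give different sets $H$. Thus the triangles of this constraint contribute to $\Phi$ at least its cost times

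$$\frac{g^2k}4\cdot\frac{gk}8\cdot\frac{gk}{32}\cdot\frac{gk}{32}=2^{-15}g^5k^4.\qquad∎$$

**Lemma 11.** *Some search rule has $\Phi\le3\mu g^5k^4$.*

*Proof.* The rule follows a list, which it rearranges twice.

1. Initially, list the jobs class by class, in the order of Lemma 9(ii).
2. Suppose the first marked job has type $\tau_1$ and class $y$. List the remaining jobs class by class according to $\prec_y$, and then move those of type $\tau_1$ to the end.
3. Suppose the second marked job has type $\tau_2$. Let $\mathcal A$ consist of $\tau_1$, $\tau_2$, and the head types of all triangles with tail types $\tau_1,\tau_2$. Let $\mathcal B$ consist of the types outside $\mathcal A$ that complete a triangle of a variable constraint with head type $\tau_1$ and one tail type $\tau_2$. End the list with the remaining jobs of types in $\mathcal B$, followed by those of types in $\mathcal A$.

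Each constraint contributes at most one head type to $\mathcal A$, so $|\mathcal A|\le\Gamma+2\le2\Gamma$. Each node is the head of at most one variable constraint, so $|\mathcal B|\le g$.

Let $H\subseteq J_t$ be marked, and let $\tau_1,\tau_2,\tau_3$ be the types of its jobs in order of discovery. There are three cases.

- The types are not all distinct. If $\tau_2=\tau_1$, then $\tau_3=\tau_1$ by step 2. So in any event $\tau_3\in\{\tau_1,\tau_2\}\subseteq\mathcal A$.
- The types are distinct and $\tau_1$ is a tail type of $t$. By Lemma 9(iii), $\tau_2$ is the other tail type, and so $\tau_3\in\mathcal A$.
- The types are distinct and $\tau_1$ is the head type of $t$. Then the initial order violates the constraint of $t$. It is one of at most $2\mu$ variable constraints, and $\tau_3\in\mathcal A\cup\mathcal B$.

In the first two cases $W(H)\le2\Gamma k$, and in the third $W(H)\le2\Gamma k+gk$. A triangle has at most $5k^3$ sets $H$, of which $k^3$ have distinct types. Since $g\ge10\Gamma^2$,

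$$\Phi\le\Gamma g^4\cdot5k^3\cdot2\Gamma k+2\mu g^4\cdot k^3\cdot gk\le3\mu g^5k^4.\qquad∎$$

### 6.3. Processing Times & Analysis.

Put

$$\rho:=\frac1{640\,s\Gamma g^6},\qquad T_t:=c_t\,\rho^{-3t}.$$

Then $T_1<\dots<T_K$. For every $t$ with $j\in J_t$, the processing time $P_j$ equals $T_t$ with probability $\rho^t/k$. With the remaining probability it equals $0$. There are three identical machines, and all weights are $1$. Observe that

$$\Lambda_t:=\sum_j\mathbb P[P_j\ge T_t]=3\sum_{t'=t}^K\rho^{t'}\le4\rho^t, \tag{3}$$

and put $\Lambda_{K+1}:=0$. The *total waiting time* of a schedule is $\sum_jS_j$.

**Lemma 12.** *(i) Every deterministic policy yields a search rule with $\mathbb E[\sum_jS_j]\ge\Phi/(2k^3)$. Without marks, this rule follows the order in which the policy starts the jobs when all have length zero.*

*(ii) Every search rule yields a policy with $\mathbb E[\sum_jS_j]\le\Phi/k^3+k$.*

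*Proof.* For a three-element set $H\subseteq J_t$, let $E_{t,H}$ be the event that the jobs of $H$ have length $T_t$ and all other jobs have length zero. These events are disjoint. Since $\Lambda_1\le1/2$,

$$\frac{c_t}{2k^3}\le T_t\,\mathbb P[E_{t,H}]\le\frac{c_t}{k^3}. \tag{4}$$

(i) Simulate the policy, pretending that unmarked jobs have length zero and that marked jobs never finish. Examine jobs in the order in which they are started. Once the policy starts no further job, or the simulated history becomes impossible, examine the remaining jobs in a fixed order.

On $E_{t,H}$, the real history before time $T_t$ agrees with the simulation in which $H$ is marked. So the jobs started before $T_t$ form a prefix of the search order. No job of this prefix comes after all three jobs of $H$, because all machines would be busy. Hence $\sum_jS_j\ge T_tW(H)$ on $E_{t,H}$, and (4) gives the claim.

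(ii) Whenever a machine is free, start the next job of the search rule, and regard it as marked if its length is nonzero. On $E_{t,H}$ the total waiting time is $T_tW(H)$. By (4), these events contribute at most $\Phi/k^3$.

Let $F$ be the event that no $E_{t,H}$ occurs. Let $D$ be the total length of all jobs except the two longest. While a job waits, three jobs are running, so every start time is at most $D$.

On $F$, a job of length $T_t$ that is counted in $D$ comes with two other jobs of length at least $T_t$. In addition, one of these two is strictly longer, or there is a fourth job of nonzero length. By a union bound, independence and (3),

$$\mathbb E[D\,\mathbf 1_F]\le\sum_tT_t\,(\Lambda_t^2\Lambda_{t+1}+\Lambda_t^3\Lambda_1)\le320\rho\sum_tc_t\le320\rho\,\Gamma g^4.$$

Multiplying by $n=2sg^2k$ shows that $F$ contributes at most $k$. ∎

In the *high-multiplicity encoding*, the input lists each distribution once, together with the number of jobs that have it, in binary. Let $|I|$ denote the input length in the encoding under consideration.

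**Theorem 2.** *Consider three identical machines and unit weights, and fix $\varepsilon\in(0,1)$. It is NP-hard to approximate within $2^{\log^{1-\varepsilon}|I|}$, and in particular within any constant,*

*(a) the optimal expected total waiting time, in the ordinary encoding;*

*(b) the optimal expected total completion time, in the high-multiplicity encoding.*

*In case (a), no deterministic polynomial-time policy has this guarantee unless $\mathrm P=\mathrm{NP}$.*

*Proof.* A randomized policy is a mixture of deterministic ones. So by Lemmas 9–12, the optimal expected total waiting time $\mathsf{WAIT}$ satisfies

$$2^{-16}\mu g^5k\le\mathsf{WAIT}\le4\mu g^5k.$$

The numbers $g$, $K$ and $1/\rho$ are polynomially bounded in $s$. Hence all $T_t$ and $\rho^t$ have polynomially many bits.

For (a), take $k=32$. Then $n$ and $|I|$ are polynomial in $s$.

For (b), note that $\sum_j\mathbb E[P_j]=3\sum_tc_t\rho^{-2t}$ is an integer with polynomially many bits that does not depend on $k$. Let $k$ be $32$ times this integer. Then $|I|$ is again polynomial in $s$, and

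$$2^{-16}\mu g^5k\le\mathsf{OPT}=\mathsf{WAIT}+\sum_j\mathbb E[P_j]\le5\mu g^5k.$$

In both cases, an $\alpha$-approximation yields an $O(\alpha)$-approximation of $\mu$. Lemma 2, applied with $\varepsilon/2$, gives the stated hardness.

Finally, suppose a deterministic policy has guarantee $\alpha$ in case (a). Run it on the realization in which all lengths are zero, and compute the cost $\nu$ of the induced order. Lemmas 9(i), 10 and 12(i) give $\mu\le\nu\le2^{18}\alpha\mu$. ∎

## 7. Conclusions.

On unrelated machines, the best performance guarantee of a polynomial-time policy is $\Theta(\Delta)$ for large $\Delta$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The lower bound carries over to the models of [10, 21] with release dates and online arrivals, since they contain the instances used here. The constant $c$ is very small, and the right coefficient of $\Delta$ is unknown.

On identical machines, a constant factor for the total completion time in the ordinary encoding remains open. The instances of Theorem 2(b) have exponentially many jobs, so they do not exclude it. The theorem does restrict how such a result could be obtained: the algorithm could not also approximate the waiting time within a constant, and it could not estimate the optimum in time polynomial in the compact input.

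## Appendix A. Auxiliary Lemmas.

**Lemma 13.** *Without release dates, the greedy algorithm of [10] has performance guarantee $\min\{4+2\Delta,\,2n+2\}$.*

*Proof.* The first bound is Theorem 1 of [10]. The algorithm fixes the assignment and the sequences from expected processing times alone. Its expected cost therefore equals its cost on the deterministic instance with processing times $\mathbb E[P_{ij}]$. By the same theorem, this is at most four times the optimum of that instance.

Let $p_j:=\min_i\mathbb E[P_{ij}]$. Assign each job to a machine that attains this minimum, and sequence the jobs by nonincreasing $w_j/p_j$. This shows that the deterministic optimum is at most

$$\sum_{j\le k}\min\{w_jp_k,\,w_kp_j\}\le\sum_{j\le k}\frac{w_jp_j+w_kp_k}2=\frac{n+1}2\sum_jw_jp_j\le\frac{n+1}2\,\mathsf{OPT}.$$

The first inequality bounds the minimum by the geometric mean $\sqrt{w_jp_j\,w_kp_k}$. ∎

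**Lemma 14.** *Let $N\ge1$, $0<\beta\le1$, $R\ge8/\beta^2$ and $Q\ge R\theta$. Let $Y_1,\dots,Y_R\ge0$ be independent, with $\mathbb E[Y_k]\le\theta-2\beta N$. Suppose each $Y_k$ is at most a binomial variable with mean at most $N$. Then $Y:=\sum_kY_k$ satisfies*

$$\mathbb E\bigl[\lfloor Y/Q\rfloor\bigr]\le e^{-\beta^2R/8}.$$

*Proof.* The binomial bound gives $\mathbb E[e^{Y_k/N}]\le\exp(N(e^{1/N}-1))\le e^2<8$. Put $\lambda:=\beta/8$. Comparing power series shows $e^{\lambda z}\le1+\lambda z+\lambda^2e^z$ for $z\ge0$. Hence

$$\mathbb E[e^{\lambda Y_k/N}]\le\exp\bigl(\lambda\theta/N-2\beta\lambda+8\lambda^2\bigr)=\exp\bigl(\lambda\theta/N-\beta^2/8\bigr).$$

By independence, $\mathbb E[e^{\lambda(Y-Q)/N}]\le e^{-\beta^2R/8}$.

Since $\theta\ge2\beta N$, we have $u:=\lambda Q/N\ge\beta^2R/4\ge1$. For every $x\ge0$ and $u\ge1$ we have $\lfloor x\rfloor\le e^{u(x-1)}$. Taking $x=Y/Q$ gives $\lfloor Y/Q\rfloor\le e^{\lambda(Y-Q)/N}$, and the claim follows. ∎
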